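# COMPLETENESS OF THE DARBOUX CLASS OF COSMOLOGICAL FLUIDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosu's one-parameter class of Darboux cosmological fluids is the first member of a hierarchy of $n$-parameter classes with elementary scale factors. For each spatial curvature, we determine exactly which ultimately accelerating universes this hierarchy approximates, with the adiabatic index converging uniformly over the whole range $0<a<\infty$. Only the initial and final values of the index are restricted. In particular, the descendants of radiation approximate every equation of state running from radiation to vacuum energy, including that of $\Lambda$CDM, and they do so without losing the dominant energy condition. The infinite hierarchy also gives complete coordinates on expansion histories, and these obey an exact sum rule of Parseval type.

&nbsp;

**1** - Baryon acoustic oscillations, combined with supernovae and the microwave background, have renewed the interest in dark energy with a time-dependent equation of state [1]. An early exact construction of time-dependent fluids is due to Rosu [2], who applied a strictly isospectral Darboux transformation to a fluid of constant adiabatic index. He found a one-parameter family, and proposed that it might account for the acceleration and describe the actual cosmic fluid.

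One parameter cannot reproduce a general expansion history. Later papers studied the family in comoving time, as well as its supersymmetric partners [3,4]. Yurov and Vereshchagin [5] used Darboux chains for flat scalar-field models and suggested informally that all exact solutions arise in this way. Their examples contain intervals that violate the weak energy condition and have to be cut out. Recently, inverse scattering has been used to recover regular, asymptotically static histories from particle spectra [6].

To our knowledge, the set of universes that Darboux fluids can reach has not been determined. This is done below, from the big bang to future infinity (Theorem 1), and from the big bang to the present by a canonical expansion (Theorem 2).

&nbsp;

**2** - Let $\eta$ be conformal time, $u=a'/a$, and $\kappa=0,\pm1$. In units with $8\pi G_N/3=1$ and with no cosmological term, the Einstein-Friedmann equations read

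$$u^2+\kappa=\rho a^2,\qquad u'+C\,(u^2+\kappa)=0,\qquad C=\tfrac32\gamma-1, \tag{1}$$

where $\gamma=1+p/\rho$. They imply

$$\frac{d\ln(\rho a^2)}{d\ln a}=2-3\gamma . \tag{2}$$

Every scale factor with $u^2+\kappa>0$ defines a fluid through Eq. (1). The index $\gamma$ will always mean $1+p/\rho$. It differs in general from the index plotted in [2], which is read off a Schrödinger potential.

When $C$ is a constant $c>0$, the Riccati equation in (1) is linearized by $w=a^c$ [7]. With the big bang at $\eta=0$, the solution is

$$w_\kappa=\frac{\sin c\eta}{c},\quad \eta,\quad \frac{\sinh c\eta}{c}\qquad\text{for }\kappa=1,\,0,\,-1 . \tag{3}$$

We call this the *seed*. The constant $c$ is fixed from now on, and any other universe is described by its *mode* $w=a^c$.

&nbsp;

**3** - For a positive mode $w$, square integrable at the origin, put

$$I(\eta)=\int_0^\eta w^2,\qquad Uw=\frac{I}{w}. \tag{4}$$

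The function $Uw$ is the zero mode of the supersymmetric partner equation that is regular at the big bang. Since $(1/I)'=-(Uw)^{-2}$, it determines $1/I$ up to an additive constant. The modes having the same partner as $w$ are therefore exactly

$$\frac{w}{1+tI},\qquad t\ \text{constant}. \tag{5}$$

Up to normalization this is Mielnik's family [8], as used in [2], with $t=1/\lambda$. Both signs of $t$ are allowed here.

On an interval $(0,L)$ the inverse step is

$$D_\mu W=\frac{1}{W\left(\mu+\int_\eta^L W^{-2}\right)},\qquad \mu\ge0 . \tag{6}$$

If $W^{-2}$ is integrable at $L$ but not at the origin, then $UD_\mu W=W$. Conversely, $w=D_\mu Uw$ with $\mu=1/I(L)$.

Repeating (5) only adds the parameters $t$. To obtain new parameters one should take $n$ steps with $U$ before returning.

**Definition.** A *Darboux mode of order $n$* is a positive analytic function $w$ on $(0,L)$, square integrable at the origin, such that $U^nw$ is proportional to $U^nw_\kappa$ near $\eta=0$. The corresponding *Darboux fluid* has $a=w^{1/c}$.

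The classes increase with $n$, and order one is the family of [2]. By analyticity, the proportionality persists as long as the seed is positive.

&nbsp;

**4** - These modes can be written in closed form. They come from confluent Darboux chains [9], which for $\kappa=0$ are those of Adler and Moser [10]. The formula below is of the familiar degenerate-kernel type. Expand

$$\frac{\sin\omega\eta}{\omega}=\sum_{i\ge0}z^i\phi_i(\eta),\qquad \omega^2=\kappa c^2+z, \tag{7}$$

so that $\phi_0=w_\kappa$. Take real numbers $t_0,\dots,t_{n-1}$, with $t_j=0$ for $j\ge n$. Form the column $\phi=(\phi_0,\dots,\phi_{n-1})^T$ and the symmetric $n\times n$ matrices

$$G_{il}=\int_0^\eta\phi_i\phi_l,\qquad T_{il}=t_{i+l}.$$

**Lemma 1.** *The Darboux modes of order $n$ are the positive multiples of*

$$w_\kappa[t]=\big[(1+GT)^{-1}\phi\big]_0 , \tag{8}$$

*taken on intervals $(0,L)$ where this function is finite and positive. In particular they are elementary, meromorphic in the complex plane, and have a simple zero at the origin.*

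*Proof.* We work near $\eta=0$. Let $w$ be any mode that has a chain $\phi_i$ of functions, analytic and vanishing at the origin, with

$$\phi_0=w,\qquad -\phi_i''+(w''/w)\phi_i=\phi_{i-1}.$$

Define $w[t]$ as in (8). Put $h=w'/w$ and $\tilde\phi_i=w^{-1}\int_0^\eta w\phi_i$, with $\tilde\phi_{-1}=0$. Then

$$\tilde\phi_i'+h\tilde\phi_i=\phi_i,\qquad \phi_i'-h\phi_i=-\tilde\phi_{i-1}.$$

Hence $\tilde\phi_i$ is a chain for $Uw$, and integration by parts gives $\tilde G_{l,i-1}=G_{li}-\tilde\phi_l\phi_i$. With $\tilde T_{il}=t_{i+l+1}$, it follows that

$$1+\tilde G\tilde T=1+GT-\tilde\phi\,\phi^TT. \tag{9}$$

Let $R=(1+GT)^{-1}$ and $\psi=R\phi$. From $G'=\phi\phi^T$ and $1-TRG=R^T$ we get $(RG)'=\psi\psi^T$. The zeroth column of $G$ is $w\tilde\phi$, and so

$$\int_0^\eta\psi_0^2=(RG)_{00}=w\,(R\tilde\phi)_0,\qquad \phi^TTR\tilde\phi=1-\frac{\psi_0}{w}.$$

Applying (9) to $R\tilde\phi$ now gives $(1+\tilde G\tilde T)R\tilde\phi=(\psi_0/w)\tilde\phi$. Inverting the matrix and taking the zeroth component, we obtain

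$$U\big(w[t_0,t_1,\dots]\big)=(Uw)[t_1,t_2,\dots]. \tag{10}$$

After $n$ steps, $U^n(w[t])=U^nw$.

For the converse, increase $t_0$ by $s$. This changes $T$ by a matrix of rank one and replaces $\psi_0$ by $\psi_0/(1+s(RG)_{00})$, which is the transformation (5). Thus $t_0$ runs through all modes with a given partner. Induction on $n$, using (10), finishes the proof. ∎

For example, the flat class of order two is

$$a^c=\frac{\eta\,(1+t_1\eta^5/45)}{1+t_0\eta^3/3-t_1\eta^5/15-t_1^2\eta^{10}/4725}.$$

For radiation ($c=1$) with $t_1=0$ and $t_0=-3/L^3$, Eq. (1) gives $\gamma=\frac43(L^3-\eta^3)^2/(L^3+2\eta^3)^2$. The pole of $a$ at $\eta=L$ is a de Sitter future infinity.

&nbsp;

**5** - We next need control of the two steps near the big bang. Let a dot denote $d/d\tau$, where $\tau=\ln\eta$. For a mode compared with $\eta^\nu$, $\nu\ge1$, put $N=2\nu+1$ and

$$g=\frac{\dot w}{w}-\nu,\qquad \tilde g=\frac{(Uw)^{\displaystyle\cdot}}{Uw}-(\nu+1),\qquad \sigma=\frac{\eta w^2}{NI}.$$

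Differentiation gives

$$g+\tilde g=N(\sigma-1),\qquad g-\tilde g=\dot\sigma/\sigma . \tag{11}$$

The function $\theta=1/\sigma$ is obtained from $g$, or from $\tilde g$, through

$$\theta(\tau)=N\int_0^\infty\exp\Big(-Nr-2\int_{\tau-r}^{\tau}g\Big)dr, \tag{12a}$$

$$\dot\theta=(N+2\tilde g)(\theta-1)+2\tilde g . \tag{12b}$$

For $\nu=1$ we have $g=c\eta u-1$, and Eq. (1) becomes

$$C=c\,\frac{1+g-\dot g}{(1+g)^2+\kappa c^2\eta^2}. \tag{13}$$

Let $X_\nu$ be the set of smooth positive functions on $(0,L]$ for which $g,\dot g\to0$ as $\eta\to0$. Convergence in $X_\nu$ means uniform convergence of $g$ and $\dot g$, together with $C^\infty$ convergence of $w$ on each interval $[\delta,L]$.

**Lemma 2.** *$U$ maps $X_\nu$ continuously into $X_{\nu+1}$. The map $(\mu,W)\mapsto D_\mu W$ is continuous from $(0,\infty)\times X_{\nu+1}$ into $X_\nu$.*

*Proof.* Along a convergent sequence in $X_\nu$, eventually $|g|\le1/2$ on a fixed half-line $\tau\le\tau_1$. There the integrand of (12a) is at most $e^{-2r}$. Hence $\theta\to1$ as $\tau\to-\infty$, and $\theta$ converges uniformly along the sequence.

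For $D_\mu$, integrate (12b) backwards from a point $\tau_1$ below which $|\tilde g|\le1/2$. The equation is damped in that direction at a rate of at least 2, so the same two conclusions hold.

In either case (11) expresses the new function $\tilde g$ or $g$, and its derivative, continuously through $\sigma$, the given function and its derivative. Convergence on $[\delta,L]$ follows from (4) and (6), since $I=\eta w^2\theta/N$. ∎

&nbsp;

**6** - Approximation up to a regular final time comes from the Gelfand-Levitan method [11] in its local form [12]. Related density statements are known for reflectionless potentials and for rational solutions of the KdV equation [13,14]. Here the zero mode itself must be approximated, with its positivity and its big bang preserved.

**Lemma 3.** *Every $v\in X_1$ is a limit in $X_1$ of Darboux modes.*

*Proof.* Let $g_\kappa$ be the function $g$ of the seed. Let $\chi$ be a smooth cutoff, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Keeping $v(L)$ fixed, replace $g$ by

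$$\chi(\eta/\epsilon)\,g+(1-\chi(\eta/\epsilon))\,g_\kappa .$$

The $\tau$-derivative of the cutoff is bounded independently of $\epsilon$, so these modes tend to $v$ in $X_1$ as $\epsilon\to0$. After multiplication by a constant, we may therefore assume that $v=w_\kappa$ near the origin.

The function $q=v''/v+\kappa c^2$ is then smooth and vanishes near 0. Extend it smoothly to $[0,2L]$. We use the classical theorem on transformation operators [15]. It says that the problem

$$K_{xx}-K_{yy}=q(x)K,\qquad K(x,0)=0,\qquad K(x,x)=\tfrac12\int_0^xq$$

has a unique smooth solution on $0\le y\le x\le2L$, that $K(x,\cdot)$ depends only on the restriction of $q$ to $[0,x]$, and that

$$v(x)=w_\kappa(x)+\int_0^xK(x,s)\,w_\kappa(s)\,ds\qquad(x\le L).$$

Define $f$ on $[0,2L]$ by the Volterra equation

$$f(x)+K_y(x,0)+\int_0^xK(x,s)f(s)\,ds=0 .$$

It is smooth and vanishes near 0, so its odd extension is smooth. Put

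$$F(x,y)=\tfrac12\int_{x-y}^{x+y}f,\qquad E(x,y)=K(x,y)+F(x,y)+\int_0^xK(x,s)F(s,y)\,ds, \tag{14}$$

with $K=0$ for $y>x$. For $y\le x$, two integrations by parts give $E_{xx}-E_{yy}=qE$. Moreover $E=E_y=0$ on $y=0$, $0\le x\le 2L$. By uniqueness for the wave equation, $E=0$ for $0\le y\le x\le L$.

Now regard these kernels as operators on $C[0,\eta]$, with $\eta\le L$. We have $(1+K)(1+F)=1+E$, where both $K$ and $E$ are Volterra operators. Therefore $1+F$ is invertible, and $(1+E)(1+F)^{-1}w_\kappa=v$. At the right endpoint $E$ contributes nothing, so

$$v(\eta)=\big[(1+F)^{-1}w_\kappa\big](\eta). \tag{15}$$

The series (7) converges in $C^\infty[-2L,2L]$ for every $z$. The closed span of the $\phi_j$ thus contains all the functions $\sin\omega x$. It then contains every smooth odd function, as one sees from the sine series of a smooth odd periodic extension. Choose finite sums $f_k=\sum_jt_j\phi_j$ that tend to $f$ in $C^\infty$. Expanding the identity

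$$\frac12\int_{x-y}^{x+y}\frac{\sin\omega s}{\omega}\,ds=\frac{\sin\omega x}{\omega}\,\frac{\sin\omega y}{\omega}$$

in powers of $z$ shows that the corresponding kernels are $F_k(x,y)=\phi(x)^TT\phi(y)$.

Rescale $[0,\eta]$ to $[0,1]$. The operators $1+F_k$ then converge to $1+F$ with all their $\eta$-derivatives, uniformly for $0\le\eta\le L$. For large $k$ they are invertible, and the functions $v_k$ defined from them by (15) tend to $v$ in $C^\infty[0,L]$. The finite-rank equation has the solution $\phi(x)^T(1+TG(\eta))^{-1}e_0$, where $e_0$ is the zeroth unit vector. Hence $v_k=w_\kappa[t]$.

Finally, $v_k/\eta$ tends in $C^\infty[0,L]$ to the strictly positive function $v/\eta$. So $v_k$ is a Darboux mode for large $k$, and $v_k\to v$ in $X_1$. ∎

&nbsp;

**7** - We can now treat the entire history. Call a universe *ultimately accelerating* if:

- it has $\rho>0$ and $u>0$, and expands from $a=0$ to $a=\infty$;
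- its index $\gamma(a)$ is continuous, with finite limits $\gamma(0)$ and $\gamma(\infty)$;
- $\gamma(\infty)<2/3$.

**Theorem 1.** *Fix $c>0$ and an ultimately accelerating universe of curvature $\kappa$. There exist Darboux fluids of seed $c$ and curvature $\kappa$, expanding from $a=0$ to $a=\infty$, with*

$$\sup_{0<a<\infty}|\gamma_k(a)-\gamma(a)|\longrightarrow0, \tag{16}$$

*if and only if*

$$\gamma(0)=\tfrac23(1+c)\quad\text{and}\quad\gamma(\infty)=\tfrac23\Big(1-\frac cm\Big)\ \text{ for some integer } m\ge1. \tag{17}$$

*In that case the Hubble rates $H_k(a)$ can also be made to converge to $H(a)$ locally uniformly. If $c=m=1$ and $0\le\gamma\le2$, one can arrange in addition that $0<\gamma_k<2$ at all times and that each $\rho_k$ tends to a positive constant.*

*Proof.* For an integer $m\ge1$ put $b=c/m$ and $\beta=w^{-1/m}=a^{-b}$. Eq. (1) reads

$$C=-b\,\frac{\beta'^2-\beta\beta''}{\beta'^2+\kappa b^2\beta^2}. \tag{18}$$

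*Necessity.* By Lemma 1 and (13), every Darboux fluid starts with $C=c$. For large $k$, (16) and (2) show that $\rho_ka^2$ grows at least like a positive power of $a$. The conformal lifetime $\int da/(au_k)$ is therefore finite. At its end the meromorphic function $w_k$ has a pole, of some order $m_k$, and (18) gives $C\to-c/m_k$. The numbers $\frac23(1-c/m)$ accumulate only at $2/3$. Hence $\gamma(\infty)$ is one of them.

*Sufficiency.* We regularize the future endpoint by Darboux steps, approximate, and then undo the steps.

(i) *Preparation.* Keep $\rho(1)$ fixed, and replace $\gamma$ by a smooth, uniformly close function that equals $\gamma(0)$ for small $a$ and $\gamma(\infty)$ for large $a$. For the last assertion of the theorem, choose it instead with values in $(0,2)$, equal to $4/3$ for small $a$ and to $2/[3(1+a^2)]$ for large $a$.

This changes $H(a)$ arbitrarily little on compact sets. It also preserves $u>0$, which needs checking only for $\kappa=1$. In that case $\rho a^2>1$ persists on a fixed compact range of $a$, and by (2) $\rho a^2$ increases away from that range on both sides. By a diagonal argument it suffices to approximate the modified universe.

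Its conformal lifetime $L$ is finite, and $w$ is proportional to $w_\kappa$ near 0. Put $\zeta=L-\eta$. Near $L$, the constant tail gives $\beta'^2=b^2(A-\kappa\beta^2)$ with $A>0$. The special tail gives $\rho=A(1+a^{-2})$ with $A>0$, and hence

$$\beta'^2=A+(A-\kappa)\beta^2,\qquad \beta''+\kappa\beta=A\beta. \tag{19}$$

In both cases $\beta$ is an odd analytic function of $\zeta$ with a simple zero. Thus $\zeta^mw$ is even, analytic and positive near $\zeta=0$.

(ii) *Removing the pole.* Suppose that a mode has the form

$$\zeta^{-j}\big(e(\zeta)+\zeta^{2j+1}r(\zeta)\big),\qquad j\ge1,$$

with $e$ and $r$ analytic, $e$ even, and $e(0)>0$. Its square has no $\zeta^{-1}$ term. Its integral $I$ therefore has the form $\zeta^{1-2j}(e_1+\zeta^{2j-1}r_1)$, with $e_1,r_1$ of the same kind. So $U$ preserves this form and lowers $j$ by one.

Consequently $W=U^mw$ is smooth and positive at $L$, and $W\in X_{m+1}$. At each of the $m$ steps $I(L)=\infty$, so $w=D_0^mW$.

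(iii) *Approximation.* By Lemma 2, $v=D_1^mW$ belongs to $X_1$, and $U^mv=W$. Lemma 3 gives Darboux modes $v_k\to v$. Put

$$W_k=U^mv_k,\qquad w_k=D_0^mW_k .$$

Then $W_k\to W$ in $X_{m+1}$. The $w_k$ are positive and analytic on $(0,L)$, and $U^mw_k=U^mv_k$. They are therefore Darboux modes.

(iv) *Restoring the pole.* For smooth positive $P$, Eq. (6) gives

$$D_0\big(\zeta^{-j}P\big)=\zeta^{-j-1}\Big[P(\zeta)\int_0^1s^{2j}P(s\zeta)^{-2}ds\Big]^{-1}.$$

Applying this $m$ times shows that $\zeta^mw_k\to\zeta^mw$ in $C^\infty$ near $L$. Hence $\beta_k/\zeta$ tends there, in $C^\infty$, to the positive function $\beta/\zeta$.

On a shorter interval $(0,L']$, each step $D_0$ acts as a step $D_\mu$, with constants $\mu$ that converge to a positive limit. By Lemma 2, $w_k\to w$ in $X_1$ on every such interval.

(v) *Convergence of the index.* Use (13) on $(0,L']$ and (18) on $[L',L)$. The limiting denominators are bounded away from zero. Thus $\rho_k>0$ and $u_k>0$ everywhere for large $k$, and $\gamma_k(\eta)\to\gamma(\eta)$ uniformly on $(0,L)$.

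The functions $a_k$ are increasing bijections of $(0,L)$ onto $(0,\infty)$ and converge locally uniformly to $a$. Their inverses therefore converge uniformly. Since $\gamma(\eta)$ is uniformly continuous on $[0,L]$, (16) follows. So does the local convergence of $H_k=u_k/a$.

(vi) *The energy condition.* Let $c=m=1$, with the special tail. Since $\gamma\to0$ at $L$, uniform convergence alone does not give $\gamma_k>0$ there. However, $\beta_k=W_k\int_\eta^LW_k^{-2}$ solves the same Schrödinger equation as $W_k$. Eq. (18) therefore factorizes:

$$\gamma_k=\frac23\,\frac{\beta_k^2}{\beta_k'^2+\kappa\beta_k^2}\Big(\frac{W_k''}{W_k}+\kappa\Big). \tag{20}$$

By (19), the last factor converges to $A>0$ uniformly on a fixed interval $[L',L]$. So $\gamma_k>0$ on $[L',L)$ for large $k$. On $(0,L']$ the limit $\gamma$ is bounded away from 0, and everywhere it is bounded away from 2. Hence $0<\gamma_k<2$ throughout. Finally, $\rho_k=\beta_k'^2+\kappa\beta_k^2$ tends to $W_k(L)^{-2}>0$. ∎

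For the radiation seed, the possible final values of $p/\rho$ in (17) are $-1,-\frac23,-\frac59,\dots$. The first of these covers every ever-expanding $\Lambda$CDM model containing radiation, for any curvature. The effective cosmological constant of the approximants comes entirely from integration constants.

&nbsp;

**8** - The approximants of Theorem 1 involve choices. Up to a finite time there is also a canonical expansion. Let $L$ now be the present conformal time, with $cL<\pi$ if $\kappa=1$. Consider all positive, locally absolutely continuous modes on $(0,L]$, taken up to a constant factor, for which

$$\|g\|^2=\int_0^L(c\eta u-1)^2\,\frac{d\eta}{\eta}<\infty .$$

Through $g$, this set is the Hilbert space $L^2(d\eta/\eta)$. It contains the seeds. For $c=1$ it contains $\Lambda$CDM with radiation, where $g=O(\eta)$. With $w_j=U^jw$, define

$$\sigma_j=\frac{L\,w_j(L)^2}{(2j+3)\int_0^Lw_j^2},\qquad \Psi(\sigma)=\sigma-1-\ln\sigma,\qquad \xi_j=\operatorname{sgn}(\sigma_j-1)\sqrt{(2j+3)\Psi(\sigma_j)} .$$

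Several ingredients have counterparts elsewhere. In probability, $U$ is the geometric Pitman transform of Matsumoto and Yor, in whose work the family (5) appears with a gamma-distributed parameter [16]. Iterated Pitman transforms are studied in [17]. The function $\Psi$ occurs in the Laguerre sum rule of [18]. The strategy of combining a step-by-step identity with semicontinuity is that of Killip and Simon [19].

**Theorem 2.** *The map $g\mapsto(\xi_0,\xi_1,\dots)$ is a homeomorphism of $L^2(d\eta/\eta)$ onto $\ell^2$, and*

$$\int_0^L(c\eta u-1)^2\,\frac{d\eta}{\eta}=\sum_{j=0}^\infty(2j+3)\,(\sigma_j-1-\ln\sigma_j). \tag{21}$$

*A mode is a Darboux mode of order $n$ exactly when its $\sigma_j$ equal those of the seed for all $j\ge n$. Hence each history shares $\sigma_0,\dots,\sigma_{n-1}$ with a unique Darboux mode of order $n$, and these modes converge to it in norm as $n\to\infty$.*

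*Proof.* Steps (i)-(iii) hold for any $\nu\ge1$, in the notation of Section 5. For $w_j$ one takes $\nu=j+1$, so that $N=2j+3$.

(i) *One step.* Multiplying the two equations (11) gives

$$g^2-\tilde g^2=N\,\frac{d}{d\tau}\Psi(\sigma). \tag{22}$$

If $g\in L^2$, the inner integral in (12a) is at most $\sqrt r\,\|g\|_{L^2(-\infty,\tau)}$ in absolute value. Hence $\sigma\to1$ at the big bang, and

$$\|g\|^2=N\Psi(\sigma(L))+\|\tilde g\|^2. \tag{23}$$

Conversely, let $W$ be a mode with $\tilde g\in L^2$. Then $W^{-2}$ is not integrable at 0. The mode $D_\mu W$ has $\sigma(L)=L/(N\mu W(L)^2)$, which takes each positive value for exactly one $\mu>0$. Integrating (22) and using $\Psi\ge0$ shows that its $g$ lies in $L^2$. Thus $g\mapsto(\sigma(L),\tilde g)$ is a bijection of $L^2$ onto $(0,\infty)\times L^2$.

(ii) *Weak continuity.* Let $g^{(k)}\to g$ weakly, and normalize the modes to 1 at $L$. They converge pointwise, under a common bound $(\eta/L)^\nu\exp\big(B\sqrt{\ln(L/\eta)}\big)$ with $B=\sup_k\|g^{(k)}\|$. Therefore $\sigma(L)$ converges, and $Uw$ converges pointwise. The $\tilde g^{(k)}$ are bounded by (23) and their integrals over finite $\tau$-intervals converge, so they tend weakly to $\tilde g$. By induction, every $\sigma_j$ converges.

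(iii) *The $\sigma_j$ determine the mode.* Take $w(L)=1$ and solve

$$Y(\eta)=1-z\int_0^\eta\frac{ds}{w(s)^2}\int_0^sw^2Y .$$

Since $I/w^2=\eta/(N\sigma)$ is bounded, iteration gives a unique bounded solution, entire in $z$. It satisfies $(w^2Y')'=-zw^2Y$. Define the meromorphic function

$$Q(z)=\frac{\int_0^Lw^2Y}{w(L)^2\,Y(L)} .$$

Put $\tilde w=Uw$ and $\tilde Y=I^{-1}\int_0^\eta w^2Y$. Then $\tilde Y(0)=1$ and

$$\tilde w^2\tilde Y'=I(Y-\tilde Y),\qquad (\tilde w^2\tilde Y')'=IY'=-z\tilde w^2\tilde Y .$$

So $\tilde Y$ is the corresponding solution for $\tilde w$. Evaluating $I(Y-\tilde Y)=-z\int_0^\eta\tilde w^2\tilde Y$ at $L$ gives, for the functions $Q_j$ of the modes $w_j$,

$$\frac1{Q_j(z)}=\frac{N\sigma_j}{L}-z\,Q_{j+1}(z). \tag{24}$$

This Stieltjes continued fraction determines all the Taylor coefficients of $Q$ at $z=0$, and hence $Q$ itself.

Now introduce $s=\int_\eta^Lw^{-2}\in[0,\infty)$ and $M(s)=\int_\eta^Lw^2$. The equation becomes that of an infinitely long string, $Y_{ss}=-zM_sY$, and at $s=0$ we have $-Y/Y_s=-1/(zQ)$. Krein's uniqueness theorem [20] states that the mass function $M$ of such a string is determined by the ratio $-Y/Y_s$ at $s=0$, formed with the bounded solution and known for all $z<0$. So $Q$ determines $M$. It then determines the mode, because $w^4=M_s$ and $L-\eta=\int_0^s\sqrt{M_s}\,ds$.

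(iv) *Existence and the sum rule.* Take any $\xi\in\ell^2$, with the corresponding numbers $\sigma_j$. The mode $\eta^{n+1}$, with $\nu=n+1$, has $g=0$ and all its parameters equal to 1. Descend from it by (i), using $\sigma_{n-1},\dots,\sigma_0$. This gives a function $g^{(n)}$ with coordinates $(\xi_0,\dots,\xi_{n-1},0,\dots)$ and with $\|g^{(n)}\|\le\|\xi\|$.

By (ii), a weak limit point $g$ has coordinates $\xi$, and $\|g\|\le\|\xi\|$. On the other hand, iteration of (23) shows that every $g\in L^2$ has coordinates in $\ell^2$, with $\|\xi\|\le\|g\|$. Together with (iii), this proves bijectivity and (21).

(v) *Continuity.* If $g^{(k)}\to g$ in norm, then $\xi^{(k)}$ converges coordinatewise and its norms converge, so it converges in $\ell^2$. If $\xi^{(k)}\to\xi$ in $\ell^2$, then by (ii) and (iii) the only weak limit point of the bounded sequence $g^{(k)}$ is $g$. The norms converge by (21), so the convergence is strong.

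Finally, apply (iii) to $U^nw$ and $U^nw_\kappa$. They are proportional exactly when their parameters agree, which characterizes order $n$. Replacing the tail of $\xi$ by the tail of the seed gives sequences that tend to $\xi$ in $\ell^2$, which proves the last assertion. ∎

The flat seed has every $\sigma_j=1$, so (21) gives a variational principle. *Among all histories with prescribed $\sigma_0,\dots,\sigma_{n-1}$, the flat Darboux mode of order $n$ is the unique one that minimizes the departure $\|g\|$ from the constant-index universe.* For $n=1$ this characterizes the flat form of Rosu's family. There $\sigma_0=(1+t_0L^3/3)^{-1}$, and direct integration confirms that $\|g\|^2=3\Psi(\sigma_0)$.

&nbsp;

**9** - In conclusion, the iterated Darboux construction places only the two conditions (17) on the ultimately accelerating universes that it approximates. Starting from radiation, it comes uniformly close to every continuous equation of state that begins as radiation and ends as vacuum energy. The approximants are exact elementary solutions, need no cosmological term, and obey the dominant energy condition whenever the given universe does.

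In this sense the proposal of [2] is realized by the full hierarchy. For the same reason, expansion data of finite precision can test it only if the order $n$ is bounded. The results concern the homogeneous background, and no estimate has been given of the order needed for a prescribed accuracy in (16).

&nbsp;
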